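\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bolds}{\mathbf{s}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}

\begin{document}
\title{On Coding over Sliced Information\\ with a Cycle of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DNA storage motivates codes whose codewords are unordered sets of $M$ binary strings of length $L$. Sima, Raviv, and Bruck showed that if $M\le 2^{L/(4K+2)}$, then $K$ substitutions can be corrected explicitly with $O(K^2\log ML)$ redundant bits, and a single substitution with at most three times the optimal redundancy. We prove both statements with one short construction. The strings are cut into $K+1$ blocks that are arranged in a cycle, and each block, sorted by the preceding one, is required to be a BCH codeword. For $K=1$ the redundancy is asymptotically at most twice the optimum. A second, independent construction attains $O(K\log ML)$ for every $K$.
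\end{abstract}

\section{Introduction}\label{section:introduction}
A file that is stored in synthetic DNA is spread over many short molecules, which are kept in a common pool~\cite{Church,Organick}. Reading the pool reveals which strings it contains, possibly with some wrong symbols, but not how they were ordered. The \emph{sliced channel} of Sima, Raviv, and Bruck~\cite{Sliced} models this situation: the input is a set of $M$ strings of length $L$, and at most $K$ of its $ML$ bits are flipped.

If the order were known, a classical code would correct these errors with about $K\log ML$ redundant bits. Writing an index in each string supplies an order, at a cost that is linear in $M$~\cite{Sets}. Sorting the strings by their content is much cheaper, but then one substitution may move a whole string, and the check bits that should repair the damage must themselves be located and protected. These difficulties account for most of the work in the known constructions.

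This paper avoids them by never protecting a part of the strings in its own order. Each block of columns is protected in the order given by the previous block. A block without errors therefore lets the decoder correct the next block, check bits included, and the correction spreads around the cycle.

Section~\ref{section:preliminaries} defines the model and states the results, and Section~\ref{section:previous} compares them with earlier work. The main theorem is proved by a lower bound in Section~\ref{section:bounds} and a construction in Section~\ref{section:cycle}. Section~\ref{section:optimal}, which that proof does not use, reduces the redundancy to $O(K\log ML)$. Open questions appear in Section~\ref{section:future}.

\section{Preliminaries}\label{section:preliminaries}
Let $M,K\ge1$ and $L\ge2$ be integers. Logarithms are binary, and all implied constants are absolute. A \emph{word} is a set of $M$ strings in $\{0,1\}^L$, and a \emph{code} is a set of words. A \emph{matrix of} a word is an $M\times L$ matrix that lists its strings as rows, in any order.

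\begin{definition}
The ball $\cB_K(W)$ consists of all sets obtained by flipping at most $K$ entries in a matrix of $W$ and taking the set of rows (so equal rows merge). A code $\cC$ is a \emph{$K$-substitution code} if the balls around its codewords are pairwise disjoint. Its \emph{redundancy} is $r(\cC)=\log\binom{2^L}{M}-\log|\cC|$.
\end{definition}

We call a code \emph{explicit} if it has a deterministic encoder and decoder that run in time polynomial in $M$, $L$, and $K$. A code with one codeword is trivially an explicit $K$-substitution code, and its redundancy is at most $ML$. Our goal is the main theorem of~\cite{Sliced}, in the following form.

\begin{theorem}[Main]\label{theorem:main}
If $M\le 2^{L/(4K+2)}$, then there is an explicit $K$-substitution code with redundancy $O(K^2\log ML)$. For $K=1$, its redundancy is at most three times the smallest redundancy of any $1$-substitution code.
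\end{theorem}

In~\cite{Sliced}, the general construction has ratio six for $K=1$, and ratio three requires a separate construction. Here one construction gives both claims. We also strengthen the first claim as follows.

\begin{theorem}\label{theorem:optimal}
If $M\le 2^{L/6}$, then for every $K$ there is an explicit $K$-substitution code with redundancy $O(K\log ML)$.
\end{theorem}

We use three textbook tools. A set of positions in a linear code is a set of \emph{check positions} if every assignment to the other positions extends to exactly one codeword.
\begin{itemize}
\item \emph{Shortened extended BCH codes}~\cite[Ch.~5--6]{Roth}. For $N\le 2^m$ there is a binary linear code of length $N$ and codimension $\rho\le Km+1$, in which all weights are even and the minimum distance is at least $2K+2$. It can be constructed, encoded, and decoded from $K$ errors in time polynomial in $2^m$ and $K$. We permute its coordinates so that the last $\rho$ are check positions.
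\item \emph{Reed--Solomon codes}~\cite[Ch.~5--6]{Roth}. For $2t<N\le 2^m$ there is a linear code of length $N$ over $\bF_{2^m}$ in which any $2t$ positions are check positions. It can be constructed, encoded, and decoded from $t$ errors in time polynomial in $2^m$.
\item \emph{Numbering maps}~\cite[Sec.~7.2.1]{Knuth}. The $M$-subsets of a $q$-element set can be numbered by consecutive integers, and so can the sequences of $M$ distinct elements. Both maps and their inverses take time polynomial in $q$.
\end{itemize}
In all our applications $2^m$ and $q$ are polynomial in $ML$.

\section{Previous Work}\label{section:previous}
The proof in~\cite{Sliced} cuts the strings into $2K+1$ parts, each with $M$ distinct entries. For every part, it sorts the strings by that part and computes check bits for the concatenation of all the parts. These bits are stored in a dedicated column, whose remaining entries carry data and need a further code. A majority vote over $2K+1$ decodings recovers the word, and the redundancy is $2K(2K+1)(\log ML+\log M)+O(K)$. For $K=1$, the second construction of~\cite{Sliced} uses two halves, together with four stored copies of a parity bit that reveals the corrupted half. Its redundancy is $2\log ML+\log M+O(1)$.

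We take three ideas from~\cite{Sliced}: distinct pieces of data serve as indices, some part escapes the errors, and a parity detects a corrupted part. The new step is to chain the blocks cyclically. It removes the dedicated columns, the second layer of codes, the stored parity bits, and the vote, and it makes $K+1$ blocks sufficient.

The other main approach is \emph{robust indexing}~\cite{Robust}, which is sketched in~\cite{Sliced} and is related to the anchors of~\cite{Anchor}. There the prefixes of the strings form a code of distance $2K+1$. This code is selected by a greedy enumeration algorithm, its characteristic vector is protected by check bits in a marked string, and a further code protects the reordered strings. The redundancy is
\[
2K\log ML+(12K+2)\log M+O(K^3+K\log\log ML),
\]
provided that $L>4K(3\log M+4K^2)$, roughly. This does not cover the range of Theorem~\ref{theorem:main} and does not give ratio three. Wei and Schwartz~\cite{WeiSchwartz} use related indices when the number of corrupted strings and the number of errors in each are fixed.

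Section~\ref{section:optimal} adapts an idea from the break-resilient codes of Wang, Sima, and Raviv~\cite{Break}, who protect the adjacency relation between distinct markers by a Reed--Solomon code. Using substrings of the data as such markers goes back to Cheng, Jin, Li, and Wu~\cite{CJLW}.

\section{Bounds}\label{section:bounds}
The ratio in Theorem~\ref{theorem:main} requires a lower bound for $K=1$. In~\cite{Sliced} it is derived from an isoperimetric inequality on the hypercube. In our range it is enough to set aside the rare words that contain two close strings, in the spirit of the sphere-packing bounds in~\cite{Sets}.

\begin{theorem}\label{theorem:lower}
If $M\le 2^{L/6}$, then every $1$-substitution code $\cC$ satisfies $r(\cC)\ge\log ML-2$.
\end{theorem}
\begin{proof}
Let $S=\binom{2^L}{M}$, and call a word \emph{spread} if no two of its strings are at Hamming distance $1$. In a spread word $W$, a flip replaces some $\boldx\in W$ by some $\boldy\notin W$, and the resulting word determines $\boldx$ and $\boldy$. Hence $\cB_1(W)$ contains at least $ML$ words, and $\cC$ has at most $S/(ML)$ spread codewords. By a union bound over pairs of strings, the fraction of words that are not spread is at most
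\[
\binom M2\frac{L}{2^L-1}\le\frac{M^2L}{2^{L+1}}\le\frac{1}{ML}\cdot\frac{L^2}{2^{L/2+1}}\le\frac{3}{ML},
\]
where we used $M^3\le 2^{L/2}$ and $L^2\le 6\cdot 2^{L/2}$. Thus $|\cC|\le 4S/(ML)$.
\end{proof}

\section{Codes for Single and Multiple Substitutions}\label{section:cycle}
Throughout this section let $\ell=\lceil 2\log M\rceil$ and $R=K\lceil\log ML\rceil+1$.

\begin{theorem}\label{theorem:cycle}
There is an explicit $K$-substitution code with redundancy at most $(K+1)(R+1)$ whenever
\begin{equation}\label{equation:room}
M\left(\left\lfloor\frac{L}{K+1}\right\rfloor-\ell\right)\ge R .
\end{equation}
\end{theorem}

Split the $L$ columns into $K+1$ consecutive \emph{blocks} of at least $\lfloor L/(K+1)\rfloor$ columns each, and index the blocks modulo $K+1$. The first $\ell$ bits that a string has in block $j$ are its \emph{$j$-key}. Let $\cH_j$ be the BCH code of Section~\ref{section:preliminaries} whose length is the number of entries in block $j$, with $m=\lceil\log ML\rceil$. It has at most $R$ check positions.

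The code $\cC$ consists of all words in which, for every $j$,
\begin{enumerate}
\item[(a)] the $M$ strings have distinct $j$-keys; and
\item[(b)] if the rows are sorted by their $(j-1)$-keys, then block $j$, read column by column, is a codeword $\bolds_j$ of $\cH_j$.
\end{enumerate}

\begin{example}
For $K=1$ there are two halves, and each one is an extended Hamming codeword when sorted by the other. After a substitution, exactly one half has odd weight. The other half is intact, so it provides the order in which to correct the first.
\end{example}

\begin{lemma}\label{lemma:cycle}
If $X$ and $X'$ are matrices of codewords of $\cC$ and differ in at most $2K$ entries, then $X=X'$.
\end{lemma}
\begin{proof}
By (b), every block of $X$ and of $X'$ has even weight, whatever the order of the rows. So in each block the two matrices either agree or differ in at least two entries. Since there are $K+1$ blocks, they agree on some block.

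Suppose that they agree on block $j-1$. Then the same permutation sorts both matrices by their $(j-1)$-keys. It turns their $j$-th blocks into two codewords of $\cH_j$ at distance at most $2K$, and these must be equal. So the matrices agree on block $j$, and hence on all blocks around the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cycle}]
\textbf{Decoding.} By (a), two strings of a codeword differ in all $K+1$ blocks, so $K$ flips cannot merge them. The received set can therefore be written as an $M\times L$ matrix $Y$, and some matrix $X$ of the transmitted codeword is within distance $K$ of $Y$. By Lemma~\ref{lemma:cycle}, no other matrix of a codeword is within distance $K$ of $Y$. Hence $\cC$ is a $K$-substitution code.

To find $X$, try every block $i$ as a starting point. Begin with $Y$, and for $j=i+1,\ldots,i+K$ correct block $j$ by the decoder of $\cH_j$, reading the rows in the order of their current $(j-1)$-keys. Some block $i$ has no errors, and the trial that starts there corrects the other blocks one after another and returns $X$. This trial is recognized by testing whether its result satisfies (a) and (b) and is within distance $K$ of $Y$.

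\textbf{Encoding.} First use the numbering maps to choose the keys. The $0$-keys are any $M$-subset of $\{0,1\}^\ell$, listed in increasing order down the rows. For each $j\ne0$, the $j$-keys are any sequence of $M$ distinct elements of $\{0,1\}^\ell$. This fixes all the orders in (b). By~\eqref{equation:room}, the last $R$ positions of $\bolds_j$ lie outside the keys, and hence so do the check positions of $\cH_j$. Fill the other non-key positions of $\bolds_j$ with data, and compute the check bits. No key changes in this step, so the blocks do not interfere with each other. Every codeword is produced exactly once, and the message can be read back from it.

\textbf{Redundancy.} Let $q=2^\ell\ge M^2$. The number of sequences of $M$ distinct keys is at least $q^M\bigl(1-\binom M2/q\bigr)\ge q^M/2$. Therefore
\[
|\cC|\ge\frac{1}{M!}\left(\frac{q^M}{2}\right)^{K+1}2^{M(L-(K+1)\ell)-(K+1)R}
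=\frac{2^{ML}}{M!}\,2^{-(K+1)(R+1)}\ge\binom{2^L}{M}2^{-(K+1)(R+1)}.\qedhere
\]
\end{proof}

It remains to check that~\eqref{equation:room} fails only when $ML$ is so small that there is nothing to prove.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Write $n=K+1$, so that $2K+1\ge 3n/2$ and the hypothesis gives $2\log M\le 2L/(3n)$. If $ML<n\cdot\max\{6R,192\}$, then $ML=O(K^2\log ML)$ and one codeword suffices. Otherwise $L\ge12n$, because $L<12n$ would give $M<16$ and $ML<192n$. Hence
\[
M\left(\left\lfloor\frac Ln\right\rfloor-\ell\right)\ge M\left(\frac{L}{3n}-2\right)\ge\frac{ML}{6n}\ge R,
\]
and Theorem~\ref{theorem:cycle} gives redundancy at most $n(R+1)=O(K^2\log ML)$.

Now let $K=1$ and $ML\ge2^{12}$. Then $ML\ge2\max\{6R,192\}$, so Theorem~\ref{theorem:cycle} applies and
\[
r(\cC)\le 2\lceil\log ML\rceil+4\le 2\log ML+6\le 3(\log ML-2).
\]
By Theorem~\ref{theorem:lower}, this is at most three times the optimum. For the finitely many pairs $(M,L)$ with $ML<2^{12}$, take an optimal code from a fixed table.
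\end{proof}

The last display also shows that for $K=1$ the redundancy is at most twice the optimum plus $10$ bits.

\section{Codes with Order-Wise Optimal Redundancy}\label{section:optimal}
Above, every block pays for $K$ errors, although there are only $K$ errors in total. To prove Theorem~\ref{theorem:optimal}, we let all the blocks share one code. Each string becomes a linked list, in which a key is the address of the pieces that follow it.

In this section let $\ell=\lceil\log(M^2L)\rceil$ and $m=\ell+\lceil\log L\rceil\le2\log ML+2$, and assume for now that
\begin{equation}\label{equation:room2}
M\lfloor L/(\ell+m)\rfloor\ge12K.
\end{equation}
Cut each string $\boldx$ into pieces $x_1,\ldots,x_n$ of lengths $\ell,m,\ell,m,\ldots$, where the last piece may be shorter, and view each piece as an element of $\bF_{2^m}$ by padding it with zeros. The pieces $x_j$ with $j$ odd and $j<n$ are the \emph{keys}. A word is \emph{keyed} if, for each such $j$, its $M$ strings have distinct $j$-th pieces.

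An \emph{address} is an element of $\{1,\ldots,n\}\times\{0,1\}^\ell$, and there are at most $2^m$ addresses. A string $\boldx$ makes $n$ \emph{records}. The first is the value $1$ at address $(1,x_1)$. For $j\ge2$, the $j$-th is the value $x_j$ at address $(j,x_{p(j)})$, where $p(j)$ is the largest odd integer below $j$. The \emph{table} $T_Y$ of a set $Y$ of strings holds, at each address, the lexicographically largest value recorded there by a string of $Y$, or $0$ if there is none.

\begin{lemma}\label{lemma:table}
A keyed word $W$ can be read from $T_W$. If $Y\in\cB_K(W)$, then $T_Y$ and $T_W$ differ in at most $6K$ addresses.
\end{lemma}
\begin{proof}
No two records of $W$ have the same address. So the first pieces are those $a$ with $T_W(1,a)=1$, and $x_j=T_W(j,x_{p(j)})$ gives the rest of each string from left to right. A piece $x_i$ can occur only in records $i$, $i+1$, and $i+2$ of its string. Hence $K$ flips alter at most $3K$ records, and the table can change only at their old and new addresses. Merging equal strings does not affect the table.
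\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:optimal}]
Let $\cC$ consist of the keyed words whose tables belong to a Reed--Solomon code over $\bF_{2^m}$ with $12K$ check positions. By Lemma~\ref{lemma:table}, decoding the table of the received set recovers the codeword.

To encode, choose the keys as in Section~\ref{section:cycle}, which fixes the addresses of all records. By~\eqref{equation:room2}, the word has at least $12K$ pieces of full length $m$ in even positions. Reserve the first $12K$ of them, and fill all other non-key pieces with data. The table is now known except at $12K$ addresses. These are check positions, so there is exactly one way to fill the reserved pieces.

The fraction of $M\times L$ matrices whose keys are distinct in every key position is at least $1-L\binom M2 2^{-\ell}\ge1/2$. Thus $|\cC|\ge 2^{ML-12Km-1}/M!$, and
\[
r(\cC)\le12Km+1\le 24K\log ML+24K+1.
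\]

Finally, suppose that~\eqref{equation:room2} fails. If $L\ge\ell+m$, then $ML<24K(\ell+m)$. Otherwise $L<\ell+m\le 2L/3+3\log L+3$, which bounds $L$, and hence $M$, by an absolute constant. In both cases $ML=O(K\log ML)$, and one codeword suffices.
\end{proof}

For comparison, the lower bound $K\log(ML/K^2)-O(K)$ of~\cite[Sec.~IV-C]{Sliced} shows that this order is optimal when $M$ is large and $K\le M^{1/3}$. Theorem~\ref{theorem:optimal} has neither the $K^3$ term of~\cite{Robust} nor its restriction on $K$, but its leading constant is larger.

\section{Conclusions and Future Work}\label{section:future}
Protecting each block in the order of its neighbor reduces the main theorem of~\cite{Sliced} to $K+1$ independent BCH encodings and one distance argument. Two gaps remain. For $K=1$, our bounds place the optimal redundancy between $\log ML-O(1)$ and $2\log ML+O(1)$, and it would be interesting to determine the leading constant. Also, both constructions need keys of about $2\log M$ bits, so neither applies when $L$ is close to $\log M$.

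\end{document}
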